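\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\Qb}{\overline{\bQ}}
\newcommand{\Zb}{\overline{\bZ}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
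\newcommand{\fq}{\mathfrak q}
\newcommand{\rd}{\mathrm d}
\newcommand{\Sch}{\textup{(S$_p$)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Affine Chabauty after descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one finite descent removes both the rank hypothesis and all irrational extra points from the Affine Chabauty method, for a class of curves that includes the hyperbolic affine hyperelliptic and superelliptic curves. The number field and the set $S$ are arbitrary, and the covers do not depend on the auxiliary prime. The result is conditional on the $p$-adic Schanuel conjecture, a proof of which was announced in December 2026.
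\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field, $S$ a finite set of its primes, and $\cY/\cO_{K,S}$ a model of a hyperbolic affine curve $Y/K$. The Affine Chabauty method of Leonhardt and L\"udtke \cite{LL1,LL2} confines $\cY(\cO_{K,S})$ to a finite set of $p$-adic points, on which integrals of logarithmic differentials have known values. Two things keep it from determining $\cY(\cO_{K,S})$. First, it needs an inequality between ranks and dimensions, which fails for every curve once $S$ is large. Second, the finite set can be too big. In \cite[\S5.2]{LL2} it contains irrational algebraic points, as well as points that seem to be transcendental and whose rationality is left undecided.

In this article we remove both obstacles for a large class of curves by applying the method to finitely many \'etale covers. The only differentials needed are linear combinations of logarithmic derivatives of units, so no Mordell--Weil group enters.

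\subsection{Main results}

Curves are smooth, affine and geometrically connected, and models are flat, affine and of finite type. We call a morphism an \emph{embedding} if it is unramified and injective on geometric points.

\begin{defn}
A curve $Y$ is \emph{of Siegel type} if some connected finite \'etale cover of $Y_{\Qb}$ has an embedding into a power of $\bP^1\smallsetminus\{0,1,\infty\}$.
\end{defn}

For a prime $p$ not below $S$, we define in Section~\ref{sec:loci} the \emph{Chabauty locus}
\[
\cY(\cO_{K,S})\subseteq \Ch_p(\cY)\subseteq \cY(\cO_K\otimes\bZ_p).
\]
It is a union over finitely many reduction types, and each piece is cut out by affine-linear equations in the integrals $\log u=\int \rd u/u$, where $u$ is a unit on $Y_{\Qb}$ or on one of its conjugates. As in restriction of scalars Chabauty \cite{Sik}, all primes above $p$ are used together.

Our transcendence input is the $p$-adic Schanuel conjecture:
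\begin{quote}
\Sch{} If $x_1,\dots,x_n\in\Qb_p$ lie in the domain of the $p$-adic exponential and are linearly independent over $\bQ$, then the field $\bQ(x_1,\dots,x_n,e^{x_1},\dots,e^{x_n})$ has transcendence degree at least $n$.
\end{quote}
OpenAI has announced a proof of \Sch{} \cite{OAI}. We have not checked that proof, and we keep \Sch{} as an explicit hypothesis.

For a finite set $T$ of rational primes, write $\cO_{K,T}=\cO_K[1/T]$. Our main result is the following.

\begin{thmABC}\label{thm:A}
Let $Y/K$ be of Siegel type and let $\cY$ be a model over $\cO_{K,S}$. There are a finite set $T$ of rational primes, containing those below $S$, and finitely many finite \'etale covers $\pi_i\colon\cY_i\to\cY\otimes\cO_{K,T}$ by models of curves $Y_i/K$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every point of $\cY(\cO_{K,S})$ lies in $\pi_i(\cY_i(\cO_{K,T}))$ for some $i$;
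\item for every $i$ and every prime $p\notin T$ for which \Sch{} holds, $\Ch_p(\cY_i)$ is a finite subset of $Y_i(K)$, and its points are simple zeros of the Chabauty equations.
\end{enumerate}
\end{thmABC}

There is no condition on $K$, on $S$ or on the Jacobian. The loci may contain rational points that are not integral, but these are recognised by inspection. The theorem applies to curves of every genus:

\begin{thmABC}\label{thm:B}
The following curves, and their non-empty open subsets, are of Siegel type:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item hyperbolic affine curves of genus $0$ or $1$;
\item the curves $y^m=f(x)$ with $f$ separable of degree $k$, where $m,k\ge2$ and $(m,k)\neq(2,2)$;
\item affine modular curves without elliptic points.
\end{enumerate}
\end{thmABC}

To prove Theorem~\ref{thm:A}, we use Belyi's theorem to pass from the thrice-punctured line to one fixed punctured elliptic curve $E^\circ$ without complex multiplication, over a number field $L$. We then descend along multiplication by a prime $\ell$. The resulting covers have $\ell^2$ cusps and $\ell^2-1$ independent units. The mod-$\ell$ Galois image is large, so complex conjugation fixes only about half of each relevant Galois representation in these units. Fixing a reduction type keeps the contribution of $S$ bounded as $\ell$ grows. Under \Sch{}, the Selmer set is then in general position and has large codimension in each isotypic component. This forces a point of the locus to be algebraic, and then to be Galois invariant. The lower bound required of $\ell$ is linear in $[L:\bQ]$ and in the number of inverted primes, see Theorem~\ref{thm:elliptic}.

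\subsection{The resulting procedure}\label{sec:procedure}

The proof gives the following way of finding $\cY(\cO_{K,S})$.
\begin{enumerate}[label=(\arabic*)]
\item Embed an \'etale cover of $Y$ into a power of $E^\circ$, and find a field $L$ over which all $S$-integral points lift.
\item Choose $\ell$ as in Section~\ref{sec:descent} and list the $\ell$-coverings of $E^\circ$ over $\cO_{L,T}$.
\item For each covering and each reduction type, write down the Chabauty equations at some $p\notin T$.
\item Search for rational points while raising the $p$-adic precision, until each solution is accounted for.
\end{enumerate}
Under \Sch{}, the last step ends without a sieve or a height bound, see Remark~\ref{rem:halting}.

\begin{rem}
Combining covers with Skolem's method is due to Poonen \cite{Poo}, who obtained finite loci for the $S$-unit equation over $\bQ$. Triantafillou \cite{Tri} studied this approach over number fields. The expectation that suitable $p$-adic loci contain only algebraic or only global points appears in Stoll's Strong Chabauty conjecture \cite[\S9]{Sto} and in Kim's conjecture \cite{BDCKW}. Finiteness of Chabauty--Kim loci is known for punctured lines over number fields \cite{Dog} and for projective curves over $\bQ$ \cite{Zeh}. Kim's conjecture has been studied and verified in individual cases, see \cite{LiL,KLL}. In contrast to that conjecture, Theorem~\ref{thm:A} uses only abelian integrals, at a level that is fixed before $p$ is chosen.

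The use of \Sch{} to rule out irrational common zeros of $p$-adic functions appears in \cite{BLNOPW}. Its weak form is used to put Galois-equivariant regulator matrices in general position in \cite{CM}, for example.
\end{rem}

\begin{rem}
Theorem~\ref{thm:A} does not solve the problem for all affine curves. The method needs units on covers, and Landesman and Poonen \cite{LP} show that some complex affine curves have none. For curves of Siegel type, effective height bounds already follow from Baker's method, see \cite{Bil}. What is new is that the $p$-adic method itself leaves no irrational points. Our covers have very large degree, and we make no claim of practicality.
\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:loci} introduces reduction types, Selmer sets and Chabauty loci. Section~\ref{sec:schanuel} derives from \Sch{} the statement in linear algebra that we need. We treat the coverings of $E^\circ$ in Section~\ref{sec:elliptic} and deduce Theorem~\ref{thm:A} in Section~\ref{sec:descent}. Section~\ref{sec:examples} proves Theorem~\ref{thm:B}.

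\section{Affine Chabauty with units}\label{sec:loci}

We set up the analogue of \cite[\S2]{LL2} for the largest toric quotient of the generalised Jacobian. No base point is needed.

Number fields are subfields of $\Qb$, and we fix embeddings of $\Qb$ into $\Qb_p$ and $\bC$. We put $G_K=\Gal(\Qb/K)$ and $G=G_\bQ$, and write $A_\bQ=A\otimes\bQ$ for an abelian group $A$. The logarithm is normalised by $\log p=0$ and extended $\bQ_p$-linearly to $\Qb^\times\otimes\bQ_p$.

\subsection{Reduction types}

Let $\cU=\cO(Y_{\Qb})^\times$. The group $\cU/\Qb^\times$ is finitely generated, and we choose representatives $u_1,\dots,u_r$ of a basis. For each prime $\fq$ of $K$, choose a $K$-embedding $\Qb\to\overline{K}_\fq$. Let $\ord_\fq$ be the valuation on $\overline{K}_\fq$, normalised to be $1$ on the residue characteristic.

By a \emph{local point} at $\fq$ we mean a point of $Y(K_\fq)$ if $\fq\in S$, and a point of $\cY(\cO_\fq)$ otherwise. A local point $P$ gives the element $u\mapsto\ord_\fq u(P)$ of the affine space of homomorphisms $\cU\to\bQ_p$ that extend $\ord_\fq$ on $\Qb^\times$. Let $R_\fq$ be the Zariski closure of the set of these elements.

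\begin{lemma}\label{lem:types}
The set $R_\fq$ is a finite union of points and lines defined over $\bQ$. It is finite for $\fq\notin S$, and has at most one element for almost all $\fq$.
\end{lemma}

\begin{proof}
Let $Q$ be a $K_\fq$-point of the compactification of $Y$, with local parameter $t$. For $P\neq Q$ close to $Q$ we have $\ord_\fq u_i(P)=n_i\ord_\fq t(P)+c_i$, where $n_i$ is the order of $u_i$ at $Q$ and $c_i\in\bQ$. All $n_i$ vanish unless $Q$ is a cusp. The first two claims follow by compactness. The last holds because the $u_i$ are units on the model away from finitely many primes.
\end{proof}

A \emph{reduction type} $\Sigma=(\Sigma_\fq)_\fq$ is a choice of an irreducible component $\Sigma_\fq$ of each $R_\fq$. There are finitely many.

\subsection{Selmer sets and loci}

The \emph{Selmer set} $\Sel(\Sigma)$ consists of the $G_K$-equivariant homomorphisms $\xi\colon\cU\to\Qb^\times\otimes\bQ_p$ that restrict to the canonical map on $\Qb^\times$ and satisfy $\ord_\fq\circ\,\xi\in\Sigma_\fq$ for all $\fq$. By the $S$-unit theorem, it is empty or a finite-dimensional affine space over $\bQ_p$. By equivariance, the collection of Selmer sets does not depend on the chosen embeddings $\Qb\to\overline{K}_\fq$.

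Let $p$ be a prime not below $S$. A point $P\in\cY(\cO_K\otimes\bZ_p)$ is determined by its components $P_\sigma\in Y_\sigma(\Qb_p)$, where $\sigma$ runs through the embeddings $K\to\Qb$ and $Y_\sigma=Y\otimes_{K,\sigma}\Qb$.

\begin{defn}
The \emph{Chabauty locus} $\Ch_p(\cY)$ is the set of $P\in\cY(\cO_K\otimes\bZ_p)$ for which there are $\Sigma$ and $\xi\in\Sel(\Sigma)$ with
\begin{equation}\label{eq:locus}
\log\,(gu)(P_{g|_K})=\log g\xi(u)\qquad\text{for all }g\in G,\ u\in\cU.
\end{equation}
Such a point is \emph{simple} if there is no non-zero tangent vector $\tau$ to the $p$-adic manifold $Y(K\otimes\bQ_p)$ at $P$ that satisfies
\begin{equation}\label{eq:tangent}
\frac{\rd(gu)}{gu}(\tau_{g|_K})=\log g\xi(u)-\log g\xi'(u)\qquad\text{for all }g\in G,\ u\in\cU,
\end{equation}
with $\xi,\xi'$ in a common Selmer set.
\end{defn}

Taking $\xi(u)=u(P)$ shows that $\cY(\cO_{K,S})\subseteq\Ch_p(\cY)$. It is enough to impose \eqref{eq:locus} for the $u_i$ and finitely many $g$. Eliminating $\xi$ therefore gives, for each $\Sigma$, finitely many affine-linear equations in integrals of logarithmic differentials. At a simple point, the differential of this system is injective. As $\cY(\cO_K\otimes\bZ_p)$ is compact, a locus all of whose points are simple is finite.

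\begin{lemma}\label{lem:functorial}
Let $L/K$ be finite, let $\cC/\cO_{L,S}$ be a model of a curve, and let $f\colon\cY\otimes\cO_{L,S}\to\cC$ be a morphism. Then $f(\Ch_p(\cY))\subseteq\Ch_p(\cC)$. If $\tau$ satisfies \eqref{eq:tangent} for $\cY$, then $\rd f(\tau)$ satisfies \eqref{eq:tangent} for $\cC$.
\end{lemma}

\begin{proof}
Replace $\xi$ by $\xi\circ f^*$. The map $f$ sends local points to local points. So it sends each component of $R_\fq$ into a component of the corresponding set for $\cC$, at any prime above $\fq$. Hence each Selmer set of $\cY$ maps into a single Selmer set of $\cC$. The required equations are \eqref{eq:locus} and \eqref{eq:tangent} for the units pulled back by $f$.
\end{proof}

\section{Logarithms in general position}\label{sec:schanuel}

The logarithm is injective on $(\Zb_p^\times)_\bQ$, and each $p$-adic unit has a power in the image of the exponential. So \Sch{} implies that every finite-dimensional subspace $A\subseteq(\Zb_p^\times)_\bQ$ satisfies
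\begin{equation}\label{eq:schanuel}
\trdeg\bQ(A,\log A)\geq\dim A.
\end{equation}

We write $k$ for $\Qb\subseteq\Qb_p$ when it serves as a field of coefficients, with trivial $G$-action. Let $N$ be a finite-dimensional $\bQ$-representation of $G$ with open kernel. Let $U\subseteq(\Qb^\times)_\bQ$ be a finite-dimensional $G$-stable subspace consisting of $p$-adic units. For each irreducible constituent $W$ of $N\otimes k$, put
\[
N_W=\Hom_G(W,N\otimes k),\qquad B_W=\Hom_G(W,U\otimes k),
\]
and let $n_W$, $m_W$, $b_W$ be the dimensions of $W$, $N_W$, $B_W$. Let $V\subseteq\Hom(N,\Qb_p)$ be the $\Qb_p$-span of the maps $\log\circ\,\eta$ with $\eta\in\Hom_G(N,U)$.

\begin{prop}\label{prop:generic}
Assume \Sch{}, and assume that $b_W\le\frac23n_W$ for all $W$. Let $a\colon N\to(\Zb_p^\times)_\bQ$ be a linear map with $\log\circ\,a\in V$, and let $t$ be the transcendence degree of the field generated by its values.
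\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\dim\,(a(N)+U)/U\le3t$.
\item If $t=0$, then $a\in\Hom_G(N,U)$.
\item If a subspace $M\subseteq\Hom(N,k)$ satisfies $m_W\dim M\le\frac13n_W$ for all $W$, then $V\cap(M\otimes_k\Qb_p)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be $k$ or $\Qb_p$, and let $\psi\colon U\to R$ be linear. Let $V_\psi\subseteq\Hom(N,R)$ be the span of the $\psi\circ\eta$ with $\eta\in\Hom_G(N,U)$, so that $V=V_{\log}$. Define
\[
\psi_W\colon B_W\otimes_kR\to W^\vee\otimes_kR,\qquad \beta\mapsto\psi\circ\beta.
\]
By Schur's lemma,
\[
V_\psi=\bigoplus_W\operatorname{im}(\psi_W)\otimes_kN_W^\vee\ \subseteq\ \bigoplus_W(W^\vee\otimes_kR)\otimes_kN_W^\vee=\Hom(N,R).
\]
The space $\bigoplus_WW\otimes B_W$ injects into $U\otimes k$. This has two consequences. First, the maps $\psi_W$ can be prescribed arbitrarily. Second, by \eqref{eq:schanuel} for $U$, the matrix entries of the maps $\log_W$ are algebraically independent over $k$. In particular, each $\log_W$ is injective.

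Call $\psi\colon U\to k$ \emph{admissible} if all $\psi_W$ are injective. Then $\dim V_\psi=\dim V$, and the natural basis of $V_\psi$ is a specialisation of that of $V$. Ranks do not increase under specialisation. So for every subspace $M\subseteq\Hom(N,k)$ and every admissible $\psi$,
\begin{equation}\label{eq:specialise}
\dim\bigl(V\cap(M\otimes_k\Qb_p)\bigr)\le\dim(V_\psi\cap M).
\end{equation}

(1) Put $m=\dim\,(a(N)+U)/U$, $\lambda=\log\circ\,a$ and $k_0=k(\log U)$. We have $\trdeg k_0=\dim U$. So \eqref{eq:schanuel} for $a(N)+U$ shows that the coordinates of $\lambda$ generate an extension of $k_0$ of transcendence degree at least $m-t$.

Let $N_0=a^{-1}(U)$, and let $M\subseteq\Hom(N,k)$ be its annihilator, which has dimension $m$. The point $\lambda$ lies in the affine space
\[
\{\mu\in V:\ \mu|_{N_0}=\lambda|_{N_0}\}.
\]
This space is defined over $k_0$ and has direction $V\cap(M\otimes_k\Qb_p)$. Its dimension is therefore at least $m-t$. By \eqref{eq:specialise}, $V_\psi\cap M$ has codimension at most $t$ in $M$ for every admissible $\psi$.

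Since $3(n_W-b_W)\ge n_W$, each $W^\vee$ contains three subspaces of dimension $b_W$ whose common intersection is zero. So there are admissible $\psi_1,\psi_2,\psi_3$ with $\bigcap_iV_{\psi_i}=0$. It follows that $m\le3t$.

(2) By (1) we have $a(N)\subseteq U$. Fix $W$ and $\varphi\in N_W$. It suffices to show that $a\circ\varphi\colon W\to U\otimes k$ is equivariant. Choose bases $(w_i)$ of $W$ and $(\beta_j)$ of $B_W$. We work in the polynomial ring $\operatorname{Sym}(U\otimes k)$, which $\log$ maps injectively to $\Qb_p$. There, $X=(\beta_j(w_i))_{i,j}$ is an $n_W\times b_W$ matrix of independent variables, and $v=(a\varphi(w_i))_i$ is a column of linear forms.

The hypothesis $\lambda\in V$ says that $v$ lies in the column span of $X$ over $\Qb_p$. If $b_W=0$, then $v=0$. Otherwise $v=Xc$ for a unique column $c$ of rational functions, which are homogeneous of degree zero. By Cramer's rule, they are regular wherever $X$ has rank $b_W$. The complement of this set has codimension $n_W-b_W+1\ge2$. Hence the entries of $c$ are polynomials, and so they are constants. Thus $a\circ\varphi=\sum_jc_j\beta_j$ is equivariant.

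(3) The maps $\mu\circ\varphi$ with $\mu\in M$ and $\varphi\in N_W$ span a subspace $M_W\subseteq W^\vee$ of dimension at most $n_W-b_W$. Choose an admissible $\psi$ with $\operatorname{im}(\psi_W)\cap M_W=0$ for all $W$. Then $V_\psi\cap M=0$, and we conclude by \eqref{eq:specialise}.
\end{proof}

\section{Coverings of a punctured elliptic curve}\label{sec:elliptic}

Let $E/\bQ$ be the curve $y^2+y=x^3-x$ of conductor $37$. The representation $G\to\GL(E[\ell])$ is surjective for every prime $\ell$ \cite[5.5.6]{Ser}. Put $E^\circ=E\smallsetminus\{O\}$, and let $\cE^\circ/\bZ[1/37]$ be its affine Weierstrass model.

Let $L/\bQ$ be Galois of degree $d$. Let $T$ be a finite set of rational primes containing $37$ and $\ell$, and let $s$ be the number of primes of $L$ above $T$. An \emph{$\ell$-covering} $\cC\to\cE^\circ\otimes\cO_{L,T}$ is a twist of the $E[\ell]$-torsor $[\ell]^{-1}\cE^\circ\to\cE^\circ$ by a class in the finite group $\mathrm H^1(\cO_{L,T},E[\ell])$. Its generic fibre is $C=\overline C\smallsetminus D$, where $\overline C$ is a torsor under $E$ and $D$ is a torsor under $E[\ell]$.

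\begin{thm}\label{thm:elliptic}
Suppose that $\ell$ is unramified in $L$ and that
\begin{equation}\label{eq:ell}
\ell\ge\max\{3d,\ 6(s+3)\}.
\end{equation}
Let $\cC$ be an $\ell$-covering, and let $p\notin T$ be a prime for which \Sch{} holds. Then every point of $\Ch_p(\cC)$ lies in $C(L)$ and is simple.
\end{thm}

We keep these hypotheses for the rest of the section.

\subsection{The Galois action on the cusps}

For $\sigma\colon L\to\Qb$, let $D_\sigma$ be the set of the $\ell^2$ cusps of $C_\sigma$. The group $G$ acts on $\coprod_\sigma D_\sigma$. Its normal subgroup $G_L$ acts on each $D_\sigma$ by affine maps, with linear part given by the action on $E[\ell]$. Let $N_\sigma\subseteq\bQ[D_\sigma]$ be the sum of the non-trivial irreducible $G_L$-subrepresentations. Then $N=\bigoplus_\sigma N_\sigma$ is the representation of $G$ induced from $N_1$, where $1$ denotes the inclusion of $L$.

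\begin{lemma}\label{lem:cusps}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a subset $D_\sigma^*\subseteq D_\sigma$, omitting at most one cusp, such that $N_\sigma$ is the space of degree zero $\bQ$-divisors on $D_\sigma^*$.
\item Let $c\in G$ be complex conjugation. Each irreducible constituent $W$ of $N\otimes k$ satisfies
\[
m_W\le\frac{n_W}{\ell},\qquad\dim W^c\le\Bigl(\frac12+\frac2\ell\Bigr)n_W.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $G_L$ in $\GL(E[\ell])$ is normal of index dividing $d<\ell$. So it contains all elements of order $\ell$, and hence $\SL_2(\bF_\ell)$. Its determinant is surjective because $\ell$ is unramified in $L$. Thus the image is $\GL_2(\bF_\ell)$. It follows that the image of $G_L$ in the affine group of $D_\sigma$ contains either all translations or only the trivial one.

In the first case, the action is doubly transitive. So $N_\sigma\otimes k$ is irreducible of dimension $\ell^2-1$, and we take $D_\sigma^*=D_\sigma$.

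In the second case, the element with linear part $-1$ is central and has a unique fixed point. So $G_L$ fixes a cusp and acts on the set $D_\sigma^*$ of the other cusps as on $\bF_\ell^2\smallsetminus\{0\}$. Decompose functions on this set by their degree of homogeneity. This exhibits $N_\sigma\otimes k$ as the sum of the Steinberg representation and the principal series $I(\chi,1)$, for the characters $\chi\ne1$ of $\bF_\ell^\times$. These are irreducible and pairwise non-isomorphic, of dimensions $\ell$ and $\ell+1$.

This proves (1). In both cases $N_\sigma\otimes k$ is multiplicity free, with constituents of dimension at least $\ell$. Frobenius reciprocity gives $m_W\le n_W/\ell$.

Let $\alpha$ generate $\bF_\ell^\times$. In a suitable basis, $c$ acts on $E[\ell]$ as $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. Choose $g\in G_L$ such that $c'=gcg^{-1}$ acts as $\bigl(\begin{smallmatrix}0&\alpha^{-1}\\\alpha&0\end{smallmatrix}\bigr)$. Then $h=cc'$ lies in $G_L$ and acts as $\operatorname{diag}(\alpha,\alpha^{-1})$. It has $\ell+2$ orbits on $D_\sigma$ and four orbits on $\bP^1(\bF_\ell)$. So its invariants on a constituent of $N_\sigma\otimes k$ have dimension $\ell+1$ in the first case, and at most $4$ in the second. The restriction of $W$ to $G_L$ is a sum of such constituents, so $\dim W^h\le4n_W/\ell$. Finally, $W^c\cap W^{c'}\subseteq W^h$ gives $2\dim W^c-n_W\le4n_W/\ell$.
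\end{proof}

\subsection{Units separate points}

\begin{lemma}\label{lem:separate}
Let $y,y'\in C_\sigma(\Qb)$, and consider the units $u$ on $C_\sigma$ with divisor in $N_\sigma$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $u(y)/u(y')$ is a root of unity for all such $u$, then $y=y'$.
\item For some such $u$, the differential $\rd u$ does not vanish at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in D_\sigma$, put $x_Q(z)=x(z-Q)$, where $x$ is the Weierstrass coordinate on $E$. Call $e\in E[\ell]\smallsetminus\{O\}$ \emph{allowed} if $Q\pm e\in D_\sigma^*$. This excludes at most one value of $x(e)$. For allowed $e,e'$, the function
\begin{equation}\label{eq:unit}
u=\frac{x_Q-x(e)}{x_Q-x(e')}
\end{equation}
is a unit with divisor in $N_\sigma$.

(1) Take complex absolute values. By hypothesis, the positive number
\[
\frac{|x_Q(y)-x(e)|}{|x_Q(y')-x(e)|}
\]
is the same for all allowed $e$. If $x_Q(y)\ne x_Q(y')$, the corresponding values $x(e)$ therefore lie on one circle or line in $\bC$. Now $x(e)$ is real exactly when $ce=\pm e$. So $x$ takes $\ell-1$ real values and $(\ell-1)^2/2$ non-real values on $E[\ell]\smallsetminus\{O\}$. Our circle or line then contains three real points and a non-real point, which is impossible.

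Thus $x_Q(y)=x_Q(y')$ for all $Q$. If $y\neq y'$, this means that $(y-Q)+(y'-Q)=O$ for all $Q$. Comparing two cusps gives $2(Q-Q')=O$, which contradicts the oddness of $\ell$.

(2) The function $x_Q$ ramifies at $y$ only if $2(y-Q)=O$, and this holds for at most one cusp. For any other cusp, take \eqref{eq:unit} with $x(e)\neq x(e')$.
\end{proof}

\subsection{The Chabauty locus}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Differences of cusps are torsion, and $(\overline C,D)$ has good reduction outside $T$. As class groups are finite, every degree zero divisor on $D_\sigma$ has a multiple that is the divisor of a unit on $\cC\otimes_\sigma\Zb[1/T]$. By averaging, we obtain a $G$-equivariant linear section
\[
N\to\bigoplus_\sigma\cO(\cC\otimes_\sigma\Zb[1/T])^\times_\bQ,\qquad\delta\mapsto u_\delta,
\]
of the divisor map, which respects the decomposition over $\sigma$.

\emph{Step 1: the size of a Selmer set.} Fix a reduction type $\Sigma$. Put
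\[
H=\Hom_G(N,\Zb[1/T]^\times_\bQ)=\Hom_{G_L}(N_1,\Zb[1/T]^\times_\bQ).
\]
An element $\xi\in\Sel(\Sigma)$ gives the map $\eta_\xi\colon\delta\mapsto\xi(u_\delta)$ on $N_1$. Its valuations vanish outside $T$, so $\eta_\xi\in H\otimes\bQ_p$.

The valuations at the $s$ primes above $T$ define a map $H\to\bigoplus_\fq\Hom(N_1,\bQ)$ with kernel $H_0=\Hom_G(N,\Zb^\times_\bQ)$. By Lemma~\ref{lem:types}, the type $\Sigma$ confines the image of $\eta_\xi$ to an affine subspace of dimension at most $s$, defined over $\bQ$. So all $\eta_\xi$ lie in $\Xi\otimes\bQ_p$ for a subspace $H_0\subseteq\Xi\subseteq H$ with $\dim\Xi/H_0\le s+1$.

Let $U=\sum_{\eta\in\Xi}\eta(N)$. By the equivariant form of Dirichlet's unit theorem, $W$ has multiplicity at most $\dim W^c$ in $\Zb^\times\otimes k$. Lemma~\ref{lem:cusps} and \eqref{eq:ell} now give
\[
b_W\le\dim W^c+(s+1)m_W\le\Bigl(\frac12+\frac{s+3}{\ell}\Bigr)n_W\le\frac23n_W.
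\]
So Proposition~\ref{prop:generic} applies to $N$ and $U$.

\emph{Step 2: algebraicity.} Let $P$ satisfy \eqref{eq:locus} with $\xi\in\Sel(\Sigma)$. Define
\[
a_P\colon N\to(\Zb_p^\times)_\bQ,\qquad a_P(\delta)=u_\delta(P_\sigma)\quad\text{for }\delta\in N_\sigma.
\]
By \eqref{eq:locus}, we have $\log\circ\,a_P=\log\circ\,\eta_\xi\in V$. The values of $a_P$ generate a field of transcendence degree at most $d$. Suppose that some $P_\sigma$ is not algebraic. Then $a_P(\delta)$ is transcendental for every non-zero $\delta\in N_\sigma$, so $N_\sigma$ injects into $(a_P(N)+U)/U$. Proposition~\ref{prop:generic}(1) gives $\ell^2-2\le3d$, contradicting \eqref{eq:ell}. Hence all $P_\sigma$ are algebraic.

\emph{Step 3: rationality.} By Proposition~\ref{prop:generic}(2), the map $a_P$ is $G$-equivariant. For $g\in G$, let $gP$ be the tuple with $(gP)_{g\sigma}=g(P_\sigma)$. For $\delta\in N_\sigma$, we have in $\Qb^\times_\bQ$
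\[
u_{g\delta}\bigl((gP)_{g\sigma}\bigr)=g\bigl(a_P(\delta)\bigr)=a_P(g\delta)=u_{g\delta}(P_{g\sigma}).
\]
Lemma~\ref{lem:separate}(1) gives $gP=P$. The $G$-invariant tuples are the points of $C(L)$.

\emph{Step 4: simplicity.} Choose a non-zero algebraic tangent vector $v_\sigma$ at each $P_\sigma$. Let $\mu_\sigma\in\Hom(N,k)$ be given by $\delta\mapsto(\rd u_\delta/u_\delta)(v_\sigma)$ on $N_\sigma$, and by zero on the other summands. By Lemma~\ref{lem:separate}(2), the $\mu_\sigma$ form a basis of a $d$-dimensional space $M$. We have $m_Wd\le n_Wd/\ell\le n_W/3$.

Suppose that $\tau=(t_\sigma v_\sigma)_\sigma$ satisfies \eqref{eq:tangent} for some reduction type. Then $\sum_\sigma t_\sigma\mu_\sigma$ lies in the space $V$ attached to that type in Step~1. Proposition~\ref{prop:generic}(3) gives $\tau=0$.
\end{proof}

\begin{rem}\label{rem:halting}
Steps 2--4 apply to all solutions $(P,\eta)$ of the system
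\[
\log\circ\,a_P=\log\circ\,\eta,\qquad P\in\cC(\cO_L\otimes\bZ_p),\quad\eta\in\Xi\otimes\bQ_p.
\]
The map $\eta\mapsto\log\circ\,\eta$ is injective, because the maps $\log_W$ are. So the solutions are exactly the pairs $(P,a_P)$ with $P$ rational and $a_P\in\Xi$, which is an algebraic condition. The Jacobian matrix has full column rank at each of them. Finite precision therefore suffices to isolate each solution and, by compactness, to exclude all other points. This justifies the last step in Section~\ref{sec:procedure}.
\end{rem}

\section{Descent}\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $X=\bP^1\smallsetminus\{0,1,\infty\}$. By Belyi's construction \cite{Bel}, there is a finite map $\beta\colon E_{\Qb}\to\bP^1$ that is \'etale over $X$ and sends $O$ into $\{0,1,\infty\}$. So $\beta^{-1}(X)$ is both a finite \'etale cover of $X$ and an open subset of $E^\circ_{\Qb}$. Some cover of $Y_{\Qb}$ embeds into a power $X^n$. Pulling back along $\beta^n$, we obtain a surjective finite \'etale map $Z\to Y_{\Qb}$ and an embedding $j\colon Z\to(E^\circ_{\Qb})^n$.

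These data are defined over a number field $K_1\supseteq K$. Choose a finite set $T_0$ of rational primes, containing $37$ and the primes below $S$, with the following properties away from $T_0$: the model $\cY$ is smooth, $Z$ extends to a finite \'etale cover $\cZ$ of $\cY\otimes\cO_{K_1,T_0}$, and $j$ extends to $\cZ\to(\cE^\circ)^n$. By Hermite's theorem, there is a number field $L\supseteq K_1$, Galois over $\bQ$, such that every point of $\cY(\cO_{K,S})$ lifts to $\cZ(\cO_{L,T_0})$. Add to $T_0$ the primes that ramify in $L$.

Put $d=[L:\bQ]$, choose a prime $\ell\notin T_0$ with
\[
\ell\ge6\,(d\cdot\#T_0+d+3),
\]
and set $T=T_0\cup\{\ell\}$. Then $s\le d\,(\#T_0+1)$, so \eqref{eq:ell} holds. None of these choices involves $p$.

Let $\cC$ be the disjoint union of all $\ell$-coverings over $\cO_{L,T}$, and put
\[
\cW=(\cZ\otimes\cO_{L,T})\times_{(\cE^\circ)^n}\cC^n.
\]
This scheme is finite \'etale over $\cY\otimes\cO_{L,T}$. Its generic fibre $W$ embeds into $C^n$, by base change of $j$. Each point of $\cE^\circ(\cO_{L,T})$ lifts to the $\ell$-covering given by its Kummer class. So every point of $\cY(\cO_{K,S})$ lifts to $\cW(\cO_{L,T})$.

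Let $\cY'$ be the Weil restriction of $\cW$ along the finite \'etale map $\cY\otimes\cO_{L,T}\to\cY\otimes\cO_{K,T}$. It is finite \'etale over $\cY\otimes\cO_{K,T}$. For an $\cO_{K,T}$-algebra $R$, a point of $\cY'(R)$ is a pair $(y,w)$, where $y\in\cY(R)$ and $w\in\cW(R\otimes\cO_{L,T})$ lies above $y$. Let the $\cY_i$ be the connected components of $\cY'$ whose generic fibre is geometrically connected. The other components have no $K$-points. This proves (1).

For (2), let $P=(y,w)\in\Ch_p(\cY_i)$. The composite
\[
\cY_i\otimes\cO_{L,T}\to\cW\to\cC^n
\]
is given by $n$ morphisms $f_1,\dots,f_n$, each with values in a single $\ell$-covering. By Lemma~\ref{lem:functorial} and Theorem~\ref{thm:elliptic}, every $f_\nu(P)$ is $L$-rational. So $w$ lies in the fibre of $W\to C^n$ over an $L$-point. This fibre is unramified over $L$ and has exactly one geometric point, so it is $\Spec L$. Thus $w\in W(L)$. The coordinates of $y$ then lie in $L\cap(K\otimes\bQ_p)=K$, where the intersection is taken in $L\otimes\bQ_p$. Hence $P\in Y_i(K)$.

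If $\tau$ satisfies \eqref{eq:tangent} at $P$, the same two results give $\rd f_\nu(\tau)=0$ for all $\nu$. The map $Y_i\otimes L\to W$ is \'etale and $W\to C^n$ is unramified, so $\tau=0$. Thus all points of $\Ch_p(\cY_i)$ are simple, and the locus is finite.
\end{proof}

\section{Examples}\label{sec:examples}

In this section all curves are taken over $\Qb$. We use the following observation, which is proved by pulling back covers: if a connected finite \'etale cover of $Y$ embeds into a product of curves of Siegel type, then $Y$ is of Siegel type. In particular, the property passes to open subsets. The units below are the classical ones used by Siegel and by Kubert and Lang \cite{KL}. What has to be checked is that they give embeddings.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) A hyperbolic curve of genus $0$ is an open subset of a thrice-punctured line. In genus $1$, it suffices to treat $A\smallsetminus\{O\}$ for an elliptic curve $A$. This has the \'etale cover $A\smallsetminus A[3]$. Let $Q\in A[3]$ be non-zero. Each of the functions $x(z)$ and $x(z-Q)$ omits five points of $\bP^1$ on this cover. Since $2Q\neq O$, they separate points and have no common ramification point.

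(2) Write $f=\gamma^m\prod_{i=1}^k(x-\alpha_i)$, and let $Z$ be given by $z_i^m=x-\alpha_i$ for $1\le i\le k$. The map $y=\gamma\prod_iz_i$ presents our curve as the quotient of $Z$ by $\{(\zeta_i)\in\mu_m^k:\prod_i\zeta_i=1\}$. This group acts freely, because at most one $z_i$ vanishes at any point. So $Z$ is an \'etale cover.

If $m=2$, the projections to $(z_1,z_2,z_j)$ for $3\le j\le k$ embed $Z$ into a product of affine curves of genus $1$, and we conclude by (1).

If $m\ge3$, the projections to $(z_1,z_j)$ embed $Z$ into a product of copies of the curve $v^m-w^m=1$. It remains to treat this curve. The functions $e_\zeta=v-\zeta w$ for $\zeta\in\mu_m$ are units with product $1$. Adjoin roots $r_\zeta=(e_\zeta/e_1)^{1/m}$ for $\zeta\neq1$, and take a connected component of the resulting \'etale cover. For a third root of unity $\zeta'\in\mu_m\smallsetminus\{1,\zeta\}$, the unit $e_{\zeta'}$ is a linear combination of $e_1$ and $e_\zeta$ with non-zero coefficients. So $r_\zeta$ omits $0$, $\infty$ and at least one more value. Moreover, $(e_1\prod_\zeta r_\zeta)^m=1$, so $e_1$ is a constant multiple of $\prod_\zeta r_\zeta^{-1}$. Hence the $r_\zeta^{\pm1}$ generate the coordinate ring, and the $r_\zeta$ define an embedding into a product of thrice-punctured lines.

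(3) Such a curve has an \'etale cover $Y(N)$ with $N\ge4$ even. For a point $(A,P,Q)$ of $Y(N)$, use the level $2$ structure to put $A$ in Legendre form, with parameter $\lambda$. The functions $\lambda$, $x(P)$, $x(Q)$ and $x(P+Q)$ omit $0$, $1$ and $\infty$. They determine $A$, and they determine $(P,Q)$ up to a common sign. So they separate points. The map they define is unramified because $\lambda$ is \'etale.
\end{proof}

\begin{example}
Part (2) includes both families treated in \cite[\S5]{LL2}: the even degree hyperelliptic curves, and the curves $y^3=x^3+ax^2+x$ with $a\ne\pm2$. For the latter over $\bQ$, the Affine Chabauty condition is $r+\#S\le2$, where $r$ is the Mordell--Weil rank. For $a=1$, $S=\{487\}$ and $p=7$, the computed locus contains irrational points. Under \Sch{}, Theorem~\ref{thm:A} applies for every $a$, every $S$ and every number field, and the loci on the covers contain only rational points.
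\end{example}

\begin{thebibliography}{BLNOPW}

\bibitem[BDCKW]{BDCKW} J.~S. Balakrishnan, I.~Dan-Cohen, M.~Kim and S.~Wewers, \emph{A non-abelian conjecture of Tate--Shafarevich type for hyperbolic curves}, Math. Ann. 372 (2018).

\bibitem[Bel]{Bel} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. 14 (1980).

\bibitem[Bil]{Bil} Yu.~Bilu, \emph{Effective analysis of integral points on algebraic curves}, Israel J. Math. 90 (1995).

\bibitem[BLNOPW]{BLNOPW} Yu.~Bilu, F.~Luca, J.~Nieuwveld, J.~Ouaknine, D.~Purser and J.~Worrell, \emph{Skolem meets Schanuel}, MFCS 2022.

\bibitem[CM]{CM} F.~Calegari and B.~Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu 8 (2009).

\bibitem[Dog]{Dog} N.~Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, arXiv:1903.05032.

\bibitem[KLL]{KLL} M.~Kim, X.~Li and M.~L\"udtke, \emph{Nonabelian Chabauty for the thrice-punctured line over cyclotomic fields}, arXiv:2609.01128.

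\bibitem[KL]{KL} D.~Kubert and S.~Lang, \emph{Modular units}, Springer, 1981.

\bibitem[LP]{LP} A.~Landesman and B.~Poonen, \emph{Obstructions to applying the Baker--Bilu method for determining integral points on curves}, preprint, 2023.

\bibitem[LL1]{LL1} M.~Leonhardt and M.~L\"udtke, \emph{Affine Chabauty I}, preprint.

\bibitem[LL2]{LL2} M.~Leonhardt and M.~L\"udtke, \emph{Affine Chabauty II}, arXiv:2602.05643.

\bibitem[LiL]{LiL} X.~Li and M.~L\"udtke, \emph{Polylogarithmic Chabauty--Kim loci over number fields}, arXiv:2608.20615.

\bibitem[OAI]{OAI} OpenAI, preprint announcing a proof of the $p$-adic Schanuel conjecture, December 2026. Cited as reported in arXiv:2612.29355 and arXiv:2612.39936.

\bibitem[Poo]{Poo} B.~Poonen, \emph{The $S$-integral points on the projective line minus three points via finite covers and Skolem's method}, in: Arithmetic Geometry, Number Theory, and Computation, Springer, 2021.

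\bibitem[Ser]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Sik]{Sik} S.~Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory 7 (2013).

\bibitem[Sto]{Sto} M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007).

\bibitem[Tri]{Tri} N.~Triantafillou, \emph{Restriction of scalars Chabauty and the $S$-unit equation}, preprint, 2020.

\bibitem[Zeh]{Zeh} S.~Zehavi, \emph{The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.

\end{thebibliography}

\end{document}
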